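\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\dGHP}{\mathrm d_{\mathrm{GHP}}}
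\newcommand{\dTV}{\mathrm d_{\mathrm{TV}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\graft}{\mathbin{\#}}
\newcommand{\st}{\unlhd_{\mathrm{st}}}
\DeclareMathOperator{\diam}{diam}

\title[A grafting approach to irreducible quadrangulations]
{A grafting approach to the scaling limit of irreducible quadrangulations,\\
{\footnotesize\em with a short proof of the GHP Tauberian theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fleurat's theorem that uniform irreducible
quadrangulations converge to the Brownian sphere in the
Gromov--Hausdorff--Prokhorov (GHP) topology. The new step is a second moment
bound: a uniform irreducible quadrangulation with $n$ faces is close in total
variation to one of random size, on which another one with order $n^{2/3}$
faces is grafted. No growth coupling is needed. From the theory of maps we use
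only (i) the scaling limit of general quadrangulations and (ii) Tutte's
enumeration. We also derive Fleurat's sandwich and Tauberian theorems from one
statement about monotone test functions.
\end{abstract}

\maketitle

% -----------------------------------------------------------------
\section{Introduction}

Many random discrete structures contain a giant piece, or \emph{core}, which
belongs to a more constrained model. A scaling limit of the host structure
often passes to its core. This gives a limit theorem for the constrained model
at a random size, and the difficulty is to remove the randomness.

For irreducible quadrangulations, Fleurat~\cite{Fleurat} removed it by
monotonicity. We show that this model randomizes its own size. A uniform
irreducible quadrangulation with $n$ faces has many outgrowths of about
$\eps n^{2/3}$ faces, each attached by six edges. Cutting one off is invisible
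in the scaling limit. What remains is nearly uniform given its size, and this
size is spread over a window of order $n^{2/3}$, like the size of the core.

\subsection{The scaling limit of irreducible quadrangulations}

Maps are planar and, unless stated otherwise, rooted at an oriented edge. The
\emph{size} $|\fq|$ of a quadrangulation is its number of faces, and $d_\fq$ is
the graph distance on its vertex set $V(\fq)$. We call $\fq$
\emph{irreducible} if $|\fq|\ge4$, it has no multiple edge, and each of its
4-cycles bounds a face. Let $\cQ_n$ and $\cI_n$ be the sets of general and of
irreducible quadrangulations of size $n$, and let $Q_n$ and $I_n$ be uniform in
these sets. We write $\Unif$ for the uniform probability measure on a finite
set, and $\bS=(S,d,\mu)$ for the Brownian sphere. Our starting point is the
following result of \cite{LeGall13,Miermont13}; see \cite[Thm.~7]{LeGall19}
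for the version with measures.

\begin{thm}[Le Gall, 2013; Miermont, 2013]\label{thm:LGM}
In distribution for the GHP topology,
$\bigl(V(Q_n),(\frac{9}{8n})^{1/4}d_{Q_n},\Unif\bigr)\to\bS$.
\end{thm}

The measure $\mu$ has full support, since it is defined as the image of
Lebesgue measure under a continuous surjection $[0,1]\to S$. Our aim is to
deduce the following theorem of~\cite{Fleurat}.

\begin{thm}[Fleurat, 2025]\label{thm:main}
In distribution for the GHP topology,
\[
\Bigl(V(I_n),\,\frac1{(8n)^{1/4}}\,d_{I_n},\,\Unif\Bigr)
\xrightarrow[n\to\infty]{}\bS .
\]
\end{thm}

The only earlier proof we know is that of~\cite{Fleurat}. It locates the core
of $Q_n$ using results of Gao and Wormald~\cite{GW}, and compares it with $Q_n$
using the fact that $\bS$ is a topological sphere. It then fixes the size with
a Tauberian theorem for a partial order on the GHP space. The monotonicity
comes from Addario-Berry's growth coupling~\cite{AB} for quadrangulations of a
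hexagon, which rests on a bijection with binary trees and on a growth procedure
for these trees. Finally, the hexagon is removed using local limits. We use
none of these ingredients. In exchange we use two textbook results, Gnedenko's
local limit theorem and Wiener's theorem on translates.

The idea of applying Wiener's theorem to the fluctuations of a core is due to
Stufler~\cite{Stufler}, who obtained the scaling limit of non-separable maps in
this way. His method requires the constrained model to have a core of its own,
and he points out that no suitable one is known for irreducible
quadrangulations. Our main contribution, Proposition~\ref{prop:graft}, is that
a single graft can play this role. Counting outgrowths by a first moment goes
back to the ``baby universes'' of Jain and Mathur~\cite{JM}. The size-biasing
form of the second moment method is used in \cite[Sect.~8]{Fleurat} for copies
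of one fixed pattern.

Our treatment of the core also builds on earlier ideas, although we prove all
that we need. The decomposition is that of Tutte~\cite{Tutte} and Mullin and
Schellenberg~\cite{MS}. The handling of parallel edges and
Lemma~\ref{lem:sep} are variants of \cite[Sect.~4]{Fleurat}. The stable law for
core sizes was found by Banderier, Flajolet, Schaeffer and Soria~\cite{BFSS},
and Fusy and Pivoteau~\cite{FP} approximate uniform maps by cores with
independent fillings. The comparison of the measures on a map and on its core
originates with Addario-Berry and Wen~\cite{ABW}.

\subsection{Sandwich and Tauberian theorems}

The general theorems of \cite{Fleurat} are not needed for our proof of
Theorem~\ref{thm:main}, but they too have a short proof. Let $(\M,\dGHP)$ be
the Polish space of compact metric spaces with a finite Borel measure, up to
measure-preserving isometry~\cite{ADH}. For $\cX=(X,d_X,\mu_X)$ and
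$\cY=(Y,d_Y,\mu_Y)$, write $\cX\unlhd\cY$ if some 1-Lipschitz surjection
$\phi\colon Y\to X$ satisfies $\mu_X\le\phi_*\mu_Y$. For laws on $\M$, write
$P\st P'$ if $P(A)\le P'(A)$ for all $\unlhd$-increasing Borel sets $A$. Put
$(a,b)\cdot\cX=(X,ad_X,b\mu_X)$. A positive sequence $(a_n)$ is \emph{tame} if
$a_{n+k_n}\sim a_n$ whenever $k_n=o(n)$.

\begin{thm}[Fleurat, 2025]\label{thm:abstract}
\leavevmode
\begin{enumerate}
\item[(i)] The relations $\unlhd$ and $\st$ are partial orders. For either
one, a sequence lying between two sequences with a common limit converges to
that limit (in $\M$ and weakly, respectively).
\item[(ii)] Let $(\fX_n)$ be random elements of $\M$ with
$\st$-non-decreasing laws, and let $(a_n)$, $(b_n)$ be tame. Let $(N_n)$ be
random indices, independent of $(\fX_n)$, with $N_n/n\to1$ in probability. If
$(a_n,b_n)\cdot\fX_{N_n}\to\fX_\infty$ in distribution, then
$(a_n,b_n)\cdot\fX_n\to\fX_\infty$ in distribution.
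\end{enumerate}
\end{thm}

\subsection{Organisation of the article}

Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to two
propositions, which are proved in Sections~\ref{sec:average}
and~\ref{sec:graft}. Section~\ref{sec:abstract} proves
Theorem~\ref{thm:abstract} and is independent of the rest.

% -----------------------------------------------------------------
\section{Structure of the proof of Theorem~\ref{thm:main}}
\label{sec:structure}

\subsection{Conventions and classical inputs}

Cycles are simple, and $C$ denotes an absolute constant which may change from
line to line. A quadrangulation of size $n$ is bipartite and has $2n$ edges and
$n+2$ vertices. The law of $I_n$ is invariant under re-rooting at a uniform
oriented edge. For irreducible $\fa$ we set
\[
\bX(\fa)=\bigl(V(\fa),\,(8|\fa|)^{-1/4}d_\fa,\,\Unif\bigr).
\]

\begin{lemma}\label{lem:basic}
In an irreducible quadrangulation, every face has four distinct corners, no two
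faces have the same four corners, and no two vertices have three common
neighbours.
\end{lemma}

\begin{proof}
As there is no multiple edge, a repeated corner forces the map to be a path of
length two, and two faces with the same corners force it to be a 4-cycle. Three
paths of length two with the same ends cut the sphere into three discs bounded
by 4-cycles, and each disc must be a face. In all cases there are fewer than
four faces.
\end{proof}

We use three classical results.

\smallskip\noindent\emph{Tutte's enumeration} \cite{Tutte}. The sets $\cQ_n$
and $\cI_n$ are in bijection with the general and the 3-connected maps with $n$
edges, and
\begin{gather}
|\cQ_n|\sim\frac{2}{\sqrt\pi}\,12^n n^{-5/2},\qquad
|\cI_n|\sim\kappa\,4^n n^{-5/2},\quad\kappa=\frac{2}{3^5\sqrt\pi},
\label{eq:tutte}\\
M(z):=1+\sum_{n\ge1}|\cQ_n|z^n=\frac{4(1+2s)}{3(1+s)^2},
\qquad s=\sqrt{1-12z}.\label{eq:M}
\end{gather}

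\smallskip\noindent\emph{Gnedenko's theorem} \cite[Thm.~4.2.1]{IL}. Let
$T_\ell$ be a sum of $\ell$ i.i.d.\ integer variables which take two
consecutive values with positive probability. If
$(T_\ell-\alpha_\ell)/\beta_\ell$ converges to a stable law with continuous
density $p$, then
$\sup_n|\beta_\ell\P(T_\ell=n)-p((n-\alpha_\ell)/\beta_\ell)|\to0$.

\smallskip\noindent\emph{Wiener's theorem} \cite[Thm.~9.5]{Rudin}. If the
Fourier transform of $p\in L^1(\R)$ has no zero, then the translates of $p$
span a dense subspace of $L^1(\R)$.

\subsection{Step I: Convergence on average}

Given a bounded Lipschitz function $F\colon\M\to\R$, put
\[
u(\ell)=\E F(\bX(I_\ell))-\E F(\bS),
\]
with $u(\ell)=0$ if $\cI_\ell$ is empty. Theorem~\ref{thm:main} says that
$u(n)\to0$. We first obtain this on average over windows of order $n^{2/3}$.

\begin{prop}\label{prop:average}
For every such $F$ and every $\varphi\in L^1(\R)$,
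\[
\int_\R u\bigl(\lfloor n+xn^{2/3}\rfloor\bigr)\,\varphi(x)\dd x
\xrightarrow[n\to\infty]{}0 .
\]
\end{prop}

\subsection{Step II: Grafting}

Let $\fa$ and $\fb$ be irreducible. Deleting the root edge of $\fa$ leaves a
hexagonal hole. Label its corners $v_0,\dots,v_5$ clockwise around the hole, so
that the root went from $v_0$ to $v_3$. Do the same in $\fb$, with labels
$w_0,\dots,w_5$ running counterclockwise. Join the two holes by a tube made of
the six edges $v_iw_i$, called \emph{rungs}, and the six faces
$v_iv_{i+1}w_{i+1}w_i$, with indices modulo~6. The result is a quadrangulation
of size $|\fa|+|\fb|+2$ with vertex set $V(\fa)\sqcup V(\fb)$. We root it at
$v_0\to w_0$ and call it the \emph{graft} $\fa\graft\fb$.

\begin{prop}\label{prop:graft}
The graft of two irreducible quadrangulations is irreducible. Moreover, fix
$\eps>0$ and let $h=\lfloor\eps n^{2/3}\rfloor$. For large $n$ there is a
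random integer $K\in(h,2h]$ with the following properties.
\begin{enumerate}
\item[(i)] Uniformly in $k\in(h,2h]$, we have
$\P(K=k)\sim c\,h^{3/2}k^{-5/2}$, where $c>0$ is a normalizing constant.
\item[(ii)] Given $K$, let $A_n$ and $B_n$ be independent and uniform in
$\cI_{n-2-K}$ and $\cI_K$. Then, viewing both maps as unrooted,
\[
\limsup_{n\to\infty}\dTV(I_n,\,A_n\graft B_n)\le C\eps^{3/4}.
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:graft}(ii), it suffices to show that
$\bX(A_n\graft B_n)\to\bS$ in distribution for each fixed $\eps$.

\emph{The map $A_n$ converges.} By Proposition~\ref{prop:graft}(i), the
densities
\[
\varphi_n(x)=n^{2/3}\,\P\bigl(|A_n|=\lfloor n+xn^{2/3}\rfloor\bigr)
\]
converge in $L^1$ to $c\,\eps^{3/2}|x|^{-5/2}\mathbf 1_{[-2\eps,-\eps]}(x)$.
Since $u$ is bounded, Proposition~\ref{prop:average} gives
$\E u(|A_n|)=\int u(\lfloor n+xn^{2/3}\rfloor)\varphi_n(x)\dd x\to0$. Hence
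$\bX(A_n)\to\bS$.

\emph{The map $B_n$ is small.} By Proposition~\ref{prop:average} with
$\varphi=\mathbf 1_{[0,1]}$, the mean of $u$ over $[n,n+n^{2/3})$ tends to $0$.
Cutting the integers into consecutive blocks of this form gives
$\sum_{\ell\le m}u(\ell)=o(m)$. With $F=\min(1,(\diam-t)^+)$ we get
\[
\limsup_{m\to\infty}\frac1m\sum_{\ell\le m}
\P\bigl(\diam\bX(I_\ell)\ge t+1\bigr)\le\P(\diam\bS\ge t).
\]
As $K\le2h$ and $\P(K=k)\le C/h$, the variables $\diam\bX(B_n)$ are therefore
tight. So the graph diameter of $B_n$ is $O(n^{1/6})$ in probability.

\emph{The graft is invisible.} On $V(\fa)$ we have
$d_\fa\le d_{\fa\graft\fb}\le d_\fa+2$. Indeed, an excursion through $\fb$ from
$v_i$ to $v_j\ne v_i$ has length at least $3\ge d_\fa(v_i,v_j)$, and the
deleted edge can be replaced by three sides of the hexagon. Likewise, each
vertex of $\fb$ is within $\diam(\fb)+3$ of $v_0$. Finally, $B_n$ carries a
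fraction $O(n^{-1/3})$ of the vertices, and $|A_n|\sim n$. Thus
$\dGHP(\bX(A_n\graft B_n),\bX(A_n))\to0$ in probability.\qed

% -----------------------------------------------------------------
\section{Step I: Convergence on average}\label{sec:average}

\subsection{Cores}

A \emph{core} of a quadrangulation $\fq$ is the vertex set $W$ of a submap
$\fa$ which is an irreducible quadrangulation. Its \emph{size} is
$|\fa|=|W|-2$.

Any other edge of $\fq$ with both ends in $W$ lies in a face of $\fa$ and, by
bipartiteness, is parallel to a side of that face. So each edge of $\fa$
belongs to a \emph{bundle} of parallel edges, and any choice of one edge per
bundle gives a copy of $\fa$. We may thus write $\bX(W)=\bX(\fa)$. Again by
bipartiteness, a path through a face of $\fa$ is never a shortcut between its
corners. Hence $d_\fq=d_\fa$ on $W$.

\begin{lemma}\label{lem:sep}
Let $W\neq W'$ be cores of $\fq$, given by submaps $\fa$ and $\fa'$. Then $W'$
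lies in a closed face of $\fa$.
\end{lemma}

\begin{proof}
We first show that no 4-cycle $\gamma$ of $\fq$ has vertices of $W'$ strictly
on both sides. Choose $\fa'$ to contain each edge of $\gamma$ with both ends in
$W'$. It suffices to show that $\gamma$ lies in a closed face of $\fa'$. This
holds by irreducibility if $\gamma\subset\fa'$. Otherwise $\gamma=xyzt$ with
$x$ inside a face $f$ of $\fa'$. If $z\in\bar f$, then $\gamma\subset\bar f$.
If not, then $y$ and $t$ are opposite corners of $f$. Moreover, $z$ is either
a vertex of $\fa'$, or lies inside a second face with opposite corners $y$ and
$t$. In both cases $y$ and $t$ have three common neighbours in $\fa'$, contrary
to Lemma~\ref{lem:basic}.

If $W'\not\subset W$, some vertex of $W'$ lies inside a face of $\fa$, and we
apply the above to the boundary of that face. If $W'\subsetneq W$, then by
symmetry $W$ lies in a closed face of $\fa'$. This gives $|W'|\le4$, which is
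impossible.
\end{proof}

\subsection{Independent fillings}

A \emph{square} is a quadrangulated disc bounded by a 4-cycle with corners
labelled $0,1,2,3$ counterclockwise. Its size is its number of inner faces. A
\emph{filling} is a square with no inner edge parallel to side $01$ or to side
$23$. Let $H(z)$ be the generating function of fillings.

Slitting the root edge shows that $M(z)$ counts quadrangulated 2-gons, the term
$1$ standing for a bare edge. A square is uniquely a filling with such a 2-gon
added along each of the sides $01$ and $23$, so squares are counted by $HM^2$.
Now remove the root face of a quadrangulation. If its corners are distinct, a
square remains. Otherwise exactly one of the two pairs of opposite corners is
identified, and two 2-gons remain. Hence $M=1+zM^2(H+2)$, and \eqref{eq:M}
gives
\begin{equation}\label{eq:H}
4H(z)=1-\frac{9s^2}{(1+2s)^2}.
\end{equation}

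In particular $4H(1/12)=1$. We may therefore define a random filling by giving
probability $4\cdot12^{-j}$ to each filling of size $j$. Let $\xi$ be its size,
and let $T_\ell$ be a sum of $\ell$ independent copies of $\xi$. By
\eqref{eq:H}, $\xi$ takes the values $1$ and $2$, $\E\xi=9$, and
\[
\E e^{it\xi}=1+9it+36(-it)^{3/2}+O(t^2)\qquad(t\to0).
\]
So $(T_\ell-9\ell)/(9\ell^{2/3})$ converges to the stable law with
characteristic function $\exp(\frac43(-it)^{3/2})$, \emph{which has no zero}.
Let $p$ be its density. By Gnedenko's theorem,
\begin{equation}\label{eq:LLT}
\sup_n\Bigl|9\ell^{2/3}\,\P(T_\ell=n)
-p\Bigl(\frac{n/9-\ell}{\ell^{2/3}}\Bigr)\Bigr|
\xrightarrow[\ell\to\infty]{}0 .
\end{equation}

Root a core of size $\ell$ at one of its $4\ell$ ordered pairs of adjacent
vertices. Colour $\fq$ properly in black and white, with the first of the two
vertices black. Let $\fa$ consist of the leftmost edge of each bundle, as seen
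from its black end. Then each face of $\fa$ contains a filling, once we label
one of its two black corners $0$ by a fixed rule. Conversely, any
$\fa\in\cI_\ell$ and any $\ell$ fillings arise in this way from a unique
unrooted quadrangulation with a rooted core.

Let $\widehat I_\ell$ be obtained from $I_\ell$ by inserting independent random
fillings, of total size $T_\ell$. Each outcome with $T_\ell=n$ has probability
$4^\ell12^{-n}/|\cI_\ell|$ and can be rooted in $4n$ ways. Hence, for any
function $G$ of an unrooted quadrangulation with a core,
\begin{equation}\label{eq:cores}
\E\sum_{W\text{ of size }\ell}G(Q_n,W)
=\theta_{n,\ell}\;\E\bigl[G(\widehat I_\ell,V(I_\ell));\,T_\ell=n\bigr],
\qquad
\theta_{n,\ell}=\frac n\ell\cdot\frac{4^{-\ell}|\cI_\ell|}{12^{-n}|\cQ_n|}.
\end{equation}
Call a core of $\fq\in\cQ_n$ \emph{large} if its size $\ell$ satisfies
$|\ell-n/9|\le n^{3/4}$. By \eqref{eq:tutte} and $9^{5/2}=3^5$, we have
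$\theta_{n,\ell}\to9$ uniformly over such $\ell$.

\subsection{A large core carries the measure}

Given $\delta_n>0$, call a large core $W$ of $\fq\in\cQ_n$ \emph{good} if it is
the only large core, and if $\Unif(W)$ and $\Unif(V(\fq))$ are at Prokhorov
distance less than $\delta_n$ for the metric $(\frac9{8n})^{1/4}d_\fq$.

\begin{lemma}\label{lem:good}
For some deterministic $\delta_n\to0$, the expected number of large cores of
$Q_n$ which are not good tends to $0$.
\end{lemma}

\begin{proof}
Fix $\fa\in\cI_\ell$ with $|\ell-n/9|\le n^{3/4}$, and insert independent
random fillings. All error terms below are deterministic and uniform in $\ell$
and $\fa$.

We match faces to incident vertices by the classical tree--cotree construction.
The black diagonals and the white diagonals of the faces of $\fa$ form dual
maps. Take a spanning tree of the first and the dual spanning tree of the
second, and root each at a vertex. Each face contains exactly one tree edge,
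and we match it to the end of that edge farther from the root. Every vertex
except the two roots is matched exactly once.

The \emph{cluster} of a matched vertex $v$ consists of $v$ and the inner
vertices of the filling of its face. If this filling has size $\xi_v$, the
cluster has $\xi_v$ vertices by Euler's formula, all within distance $\xi_v+1$
of $v$. Call the cluster \emph{light} if $\xi_v\le\log n$.

Let $r=\lceil n^{1/5}\rceil$. Take a maximal set of vertices of $\fa$ at mutual
distances greater than $2r$, and assign each vertex to a nearest one. This
partitions $V(\fa)$ into \emph{cells} of diameter at most $4r$. Each cell
contains a ball of radius $r$, hence at least $r$ vertices. Apply Hoeffding's
inequality in each cell to the variables $\xi_v\mathbf 1_{\xi_v\le\log n}$,
whose mean tends to $9$, with deviation $1/\log n$ per variable. Outside an
event of probability at most $n\exp(-r/\log^4n)$, we find that
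\begin{equation}\label{eq:light}
\text{the light clusters of each cell $D$ contain at least $(9-o(1))|D|$
vertices.}
\end{equation}

Suppose that \eqref{eq:light} holds and that the fillings have total size $n$.
Then light clusters contain $n-o(n)$ vertices, so every filling has size
$o(n)$. By Lemma~\ref{lem:sep} there is no other large core. Next, let
$U\subset V(\fa)$ and apply \eqref{eq:light} to the cells meeting $U$. We find
at least $(9-o(1))|U|$ vertices within distance $4r+\log n+1=o(n^{1/4})$ of
$U$. Their mass is at least $|U|/(\ell+2)-o(1)$. For probability measures this
one-sided inequality bounds the Prokhorov distance, so $V(\fa)$ is good for a
suitable $\delta_n\to0$.

Summing \eqref{eq:cores} over $\ell$, we see that the expectation in the lemma
is $O(n^2\exp(-r/\log^4n))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:average}}

Let $m\to\infty$ and write $\ell_m(x)=\lfloor m+xm^{2/3}\rfloor$. Fix $y\in\R$
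and put $n=\lfloor9(m+ym^{2/3})\rfloor$. Let $\pi(\ell)$ be the expected number
of large cores of size $\ell$ in $Q_n$, and let
$p_m(x)=m^{2/3}\pi(\ell_m(x))$.

By \eqref{eq:LLT} and \eqref{eq:cores}, $p_m(x)\to p(y-x)$ for every $x$. There
is at most one good core, so Lemma~\ref{lem:good} gives
$\int p_m=\sum_\ell\pi(\ell)\le1+o(1)$. By the lemmas of Fatou and Scheff\'e,
\begin{equation}\label{eq:L1}
p_m\longrightarrow p(y-\cdot)\quad\text{in }L^1(\R).
\end{equation}
In particular $\sum_\ell\pi(\ell)\to1$. Using Lemma~\ref{lem:good} again, $Q_n$
has a good core $W_n$ with probability $1-o(1)$.

Rescale $Q_n$ as in Theorem~\ref{thm:LGM} and fix $\eta>0$. Since $S$ is
compact and $\mu$ has full support, the balls of radius $\eta/2$ in $\bS$ have
masses bounded below by a positive random variable. By Theorem~\ref{thm:LGM}
and Skorokhod representation, with probability $1-o(1)$ all balls of radius
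$\eta$ in $Q_n$ have mass greater than $\delta_n$. Each of them then comes
within $\delta_n$ of the good core. So $W_n$ is close to $V(Q_n)$ in the
Hausdorff sense as well as in the Prokhorov sense. It is isometrically embedded
and its size is $(1+o(1))n/9$, so $\bX(W_n)\to\bS$ in distribution.

Since $T_\ell$ is independent of $I_\ell$, \eqref{eq:cores} and
Lemma~\ref{lem:good} now give
\[
\int u(\ell_m(x))\,p_m(x)\dd x=\sum_\ell\pi(\ell)u(\ell)
=\E\sum_{W\text{ large}}\bigl(F(\bX(W))-\E F(\bS)\bigr)\longrightarrow0 .
\]
By \eqref{eq:L1}, the proposition holds for $\varphi=p(y-\cdot)$, for every
$y$. As $u$ is bounded, the functions $\varphi$ for which it holds form a
closed subspace of $L^1(\R)$. By Wiener's theorem this subspace is all of
$L^1(\R)$.\qed

% -----------------------------------------------------------------
\section{Step II: Grafting}\label{sec:graft}

\subsection{Grafting preserves irreducibility}

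We first check that the hexagon $v_0\cdots v_5$ is simple, and has no chord
once the root edge is deleted. By Lemma~\ref{lem:basic} and parity, the only
possible coincidences are $v_1=v_5$ and $v_2=v_4$, and they cannot both occur.
Suppose by symmetry that $v_2\ne v_4$. Then $v_3$ has the three distinct
neighbours $v_0,v_2,v_4$ in $\fa$, so neither $v_1$ nor $v_5$ is adjacent to
all three. This excludes $v_1=v_5$ and the chords $v_1v_4$ and $v_2v_5$. A
chord $v_0v_3$ would be parallel to the root edge, and parity excludes all
others. The same holds for $w_0\cdots w_5$.

Clearly $\fa\graft\fb$ has no multiple edge. A 4-cycle using no rung is a cycle
of $\fa$ or $\fb$ avoiding the root edge. It bounds a face there, and this face
survives. Any other 4-cycle uses exactly two rungs, so it has the form
$v_iv_jw_jw_i$. As there is no chord, $j=i\pm1$, and the cycle bounds a face of
the tube. Thus $\fa\graft\fb$ is irreducible.

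\subsection{Rings and necks}

A \emph{ring} of an irreducible quadrangulation $\fc$ is a tuple of twelve
distinct vertices $(v_0,\dots,v_5,w_0,\dots,w_5)$ such that each
$v_iv_{i+1}w_{i+1}w_i$ is the clockwise boundary of a face. A ring is
determined by any one of its six faces with the labels of its corners. So there
are at most $4|\fc|$ rings, and each face belongs to at most $24$ of them.

Delete the rungs of a ring, and close the two holes with new root edges
$v_0\to v_3$ and $w_0\to w_3$. This produces two quadrangulations, the
\emph{halves} of the ring. Their sizes are at least $4$ and add up to
$|\fc|-2$. The half containing the $w_i$ is the \emph{bud}. A \emph{defect} of
the ring is a cycle in one of its halves which has length $2$, or has length
$4$ and bounds no face of that half. A \emph{neck} is a ring with no defect,
that is, one whose halves are both irreducible.

Grafting is a bijection from $\cI_{n-2-k}\times\cI_k$ onto the set of maps in
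$\cI_n$ whose root edge is the rung $v_0\to w_0$ of a neck with bud size $k$.
Let $Z_k(\fc)$ be the number of necks of $\fc$ with bud size $k$. By re-rooting
invariance, for any function $G$ of unrooted maps,
\begin{equation}\label{eq:bias}
\E\bigl[Z_k(I_n)G(I_n)\bigr]=\lambda_n(k)\,\E G(I_{n-2-k}\graft I'_k),
\qquad
\lambda_n(k)=\frac{4n\,|\cI_k|\,|\cI_{n-2-k}|}{|\cI_n|},
\end{equation}
where $I'_k$ is an independent copy of $I_k$. Note that
$\lambda_n(k)=\lambda_n(n-2-k)$. By \eqref{eq:tutte},
\begin{equation}\label{eq:lambda}
\lambda_n(k)\le Cnk^{-5/2}\ \text{ if }k\le n/2,
\qquad
\lambda_n(k)\sim\frac\kappa4\,nk^{-5/2}\ \text{ if }k\to\infty,\ k=o(n).
\end{equation}

\subsection{A graft creates few necks}

Let $e$ be the root edge of $\fc$. Call a ring of $\fc$ \emph{exceptional} if
either
\begin{enumerate}
\item[(a)] it is not a neck, and all its defects contain $e$; or
\item[(b)] it is a neck, and $e$ lies in a half of size at most $|\fc|/2$.
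\end{enumerate}
Let $\Ex(\fc)$ be the number of exceptional rings.

\begin{lemma}\label{lem:exceptional}
We have $\E\,\Ex(I_m)\le C$ for all $m$.
\end{lemma}

\begin{proof}
By re-rooting invariance we may take $e$ uniform among the $2m$ edges. A given
ring satisfies (a) for at most four choices of $e$, and there are at most $4m$
rings. So case (a) contributes at most $8$. A half of size $j$ has $2j$ edges,
and each of the two halves has size $j$ for $\lambda_m(j)$ necks on average.
So case (b) contributes at most
$2\sum_{j\le m/2}\lambda_m(j)\,j/m\le C\sum_j j^{-3/2}$.
\end{proof}

Let $Z=\sum_{h<k\le2h}Z_k$ count the necks with bud size in $(h,2h]$.

\begin{lemma}\label{lem:few}
If $|\fa|>4h$ and $|\fb|\le2h$, then
\[
Z(\fa\graft\fb)\le Z(\fa)+\Ex(\fa)+\Ex(\fb)+144 .
\]
\end{lemma}

\begin{proof}
At most $6\cdot24=144$ rings share a face with the tube. Let $\rho$ be any
other neck counted by $Z(\fa\graft\fb)$. Its consecutive faces are adjacent, so
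all six are faces of the same map $\fc\in\{\fa,\fb\}$, and none is incident to
the root edge $e$ of $\fc$. Thus $\rho$ is a ring of $\fc$. Its halves in
$\fa\graft\fb$ are obtained from its halves in $\fc$ by performing the graft at
$e$, in the half containing $e$. A defect avoiding $e$ would survive this
operation, since every new face has a new vertex.

Hence, if $\rho$ is not exceptional in $\fc$, then it is a neck of $\fc$, and
the half containing $e$ has size greater than $|\fc|/2$. After the graft, that
half has size greater than $|\fa|/2>2h$, whether $\fc$ is $\fa$ or $\fb$. So
the bud is the other half, which is unchanged and has size less than $|\fc|/2$.
Its size exceeds $h\ge|\fb|/2$. Therefore $\fc=\fa$, and $\rho$ is counted by
$Z(\fa)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:graft}}

Let $\Lambda=\E Z(I_n)=\sum_{h<k\le2h}\lambda_n(k)$, and define $K$ by
$\P(K=k)=\lambda_n(k)/\Lambda$ for $h<k\le2h$. Then (i) follows from
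\eqref{eq:lambda}. The same estimate shows that, uniformly in
$n-2h-2\le m\le n$,
\begin{equation}\label{eq:mean}
\E Z(I_m)\longrightarrow c'\eps^{-3/2},
\qquad c'=\frac\kappa4\int_1^2x^{-5/2}\dd x .
\end{equation}
Summing \eqref{eq:bias} over $k$ gives
\[
\E\bigl[Z(I_n)G(I_n)\bigr]=\Lambda\,\E G(A_n\graft B_n).
\]
In other words, the unrooted law of $A_n\graft B_n$ has density $Z/\Lambda$
with respect to that of $I_n$. Take $G=Z$. By Lemmas~\ref{lem:exceptional}
and~\ref{lem:few} and by \eqref{eq:mean},
\[
\E\bigl[Z(I_n)^2\bigr]=\Lambda\,\E Z(A_n\graft B_n)
\le\Lambda\bigl(\E Z(A_n)+C\bigr)=\Lambda\bigl(\Lambda+C+o(1)\bigr).
\]
Therefore
\[
\dTV(I_n,A_n\graft B_n)=\frac12\,\E\Bigl|\frac{Z(I_n)}\Lambda-1\Bigr|
\le\frac12\Bigl(\frac{C+o(1)}{\Lambda}\Bigr)^{1/2}.
\]
Since $\Lambda\to c'\eps^{-3/2}$, this proves (ii).\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

% -----------------------------------------------------------------
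\section{Sandwich and Tauberian theorems through test functions}
\label{sec:abstract}

\subsection{Monotone functions determine convergence}

Let $\cF$ be the set of continuous $\unlhd$-non-decreasing functions
$\M\to[0,1]$.

\begin{prop}\label{prop:test}
Let $P_n$ and $P$ be laws on $\M$. If $\int F\dd P_n\to\int F\dd P$ for all
$F\in\cF$, then $P_n\to P$ weakly.
\end{prop}

We build the test functions from a one-sided GHP distance. For related ideas in
the Gromov--Prokhorov setting, see the monotone test functions of Grieshammer
and Rippl~\cite{GR} and Nakajima's Lipschitz order with additive
errors~\cite{Nakajima}. The closing Hilbert cube argument is classical.

\begin{proof}
Let $\Delta(\cX,\cY)$ be the infimum of those $\eta>0$ for which some closed
relation $R\subset X\times Y$, projecting onto $X$, satisfies
\[
d_X(x,x')\le d_Y(y,y')+\eta
\qquad\text{and}\qquad
\mu_X(A)\le\mu_Y(R[A])+\eta
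\]
for all $(x,y),(x',y')\in R$ and all closed $A\subset X$. Here $R[A]$ is the
set of points related to a point of $A$. Composing relations gives the triangle
inequality for $\Delta$. Relating nearby points in a common embedding gives
$\Delta\le2\dGHP$. If $\phi$ witnesses $\cX\unlhd\cY$, the relation
$\{(\phi(y),y)\}$ gives $\Delta(\cX,\cY)=0$. Consequently
$1-e^{-\Delta(\cdot,\cY)}$ and $e^{-\Delta(\cY,\cdot)}$ belong to $\cF$ for
every $\cY$.

We claim that $\Delta(\cX,\cX_n)+\Delta(\cX_n,\cX)\to0$ implies $\cX_n\to\cX$.
It suffices to find a subsequence converging to $\cX$. Take relations
$R_n\subset X\times X_n$ and $R_n'\subset X_n\times X$ with errors $o(1)$.
Along a subsequence, their composites converge in the Hausdorff sense to some
$U\subset X\times X$ with full first projection. Any map $X\to X$ whose graph
lies in $U$ is non-contracting, hence a bijective isometry
\cite[Thms.~1.6.14 and~1.6.15]{BBI}. Two bijections cannot differ at exactly
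one point, so $U$ is itself the graph of a bijective isometry. Thus, uniformly
over chains $x\,R_n\,y\,R_n'\,z$ and $x'\,R_n\,y'\,R_n'\,z'$,
\[
d_X(x,x')\le d_{X_n}(y,y')+o(1)\le d_X(z,z')+o(1)\le d_X(x,x')+o(1).
\]
So $R_n$ has distortion $o(1)$. Moreover, any $y'\in X_n$ is $R'_n$-related to
some $z'$, and $z'$ is within $o(1)$ of the end $z$ of some chain
$x\,R_n\,y\,R_n'\,z$. Then $d_{X_n}(y,y')=o(1)$, so $R_n[X]$ is $o(1)$-dense in
$X_n$. Gluing $X$ to $X_n$ along $R_n$ therefore puts them at Hausdorff
distance $o(1)$, with related points at distance $o(1)$. The measure condition
on $R_n$ is one of the two Prokhorov inequalities. The other follows by taking
complements, because $R_n'$ gives $\mu_{X_n}(X_n)\le\mu_X(X)+o(1)$. This proves
the claim.

Take a dense sequence $(\cY_j)$ in $\M$, and map $\M$ into the Hilbert cube by
\[
\iota=\bigl(1-e^{-\Delta(\cdot,\cY_j)},\,e^{-\Delta(\cY_j,\cdot)}\bigr)_{j\ge1}.
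\]
If $\iota(\cX_n)\to\iota(\cX)$, then $\limsup\Delta(\cX_n,\cX)$ and
$\limsup\Delta(\cX,\cX_n)$ are at most $4\dGHP(\cX,\cY_j)$ for every $j$. By
the claim, $\iota$ is a homeomorphism onto its image. Monomials in the
coordinates of $\iota$ belong to $\cF$, so $\iota_*P_n\to\iota_*P$ weakly by
the Stone--Weierstrass theorem. Every open subset of $\M$ is the preimage of an
open subset of the cube, so the Portmanteau theorem gives $P_n\to P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

(i) If $P\st P'$, then $\int F\dd P\le\int F\dd P'$ for $F\in\cF$, since the
sets $\{F>t\}$ are increasing. The sandwich property for $\st$ thus follows
from that for real numbers and Proposition~\ref{prop:test}. Constant sequences
give antisymmetry, and Dirac masses give both statements for $\unlhd$.
Reflexivity and transitivity are clear.

(ii) As in \cite{Fleurat}, choose $k_n=o(n)$ with
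$\P(N_{n-k_n}\le n\le N_{n+k_n})\to1$. For $F\in\cF$, the function
$f_n(j)=\E F((a_n,b_n)\cdot\fX_j)$ is non-decreasing in $j$, because rescaling
preserves $\unlhd$. Hence
\[
\E f_n(N_{n-k_n})-o(1)\le f_n(n)\le\E f_n(N_{n+k_n})+o(1).
\]
By independence, tameness and the joint continuity of rescaling, both bounds
tend to $\E F(\fX_\infty)$. Proposition~\ref{prop:test} concludes.\qed

% -----------------------------------------------------------------
\section{Conclusion}

The step from random to fixed size used two features of irreducible
quadrangulations. Their number is asymptotic to a constant times $4^nn^{-5/2}$,
which makes necks abundant below the scale $n^{2/3}$. A failure of
irreducibility is witnessed by at most four edges, so a graft at a uniform edge
creates a bounded number of necks on average. Other families defined by
excluding short cycles, such as irreducible triangulations, have similar
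features. We expect the argument to apply to them, but we have not checked the
details.

\end{document}
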